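\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proof}{\vskip 1mm\noindent{\bf Proof.} }
\newcommand{\Remark}{\vskip 1mm\noindent{\bf Remark.} }
\newcommand{\done}{\hfill$\Box$\vskip 1mm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{An elementary proof of the isoperimetric inequality for
general mixed affine surface areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ye's affine isoperimetric
inequality for general mixed $L_\phi$-affine surface areas. Its
difficult part, the Blaschke-Santal\'o inequality for bodies with
centroid at the origin, is obtained from two Knothe maps built in
opposite orders of the coordinates. This step needs only calculus,
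Fubini's theorem and the inequality $x\geq 1+\log x$. Equality cases
and Santal\'o-type inequalities follow as well.
\end{abstract}

\section{Introduction}

Many affine invariants of convex bodies of given volume are largest
for ellipsoids. The model case is Blaschke's affine surface area
\cite{Bl}. It was followed by the $L_p$ and mixed $p$-affine surface
areas \cite{Lut,WY}, and by the $L_\phi$-affine surface areas of
Ludwig and Reitzner \cite{Lud,LR}. Ye \cite{Ye} brought these into one
family and proved an isoperimetric inequality for it. That inequality
is the subject of this paper.

\vskip 1mm Let $n\geq 2$, and let $K\subset\R^n$ be a convex body with
the origin in its interior. We write $|K|$ for its volume, $h_K$ for
its support function, $\|x\|_K=\inf\{r>0:x\in rK\}$ for its gauge, and
$K^\circ=\{y:h_K(y)\leq1\}$ for its polar. The Euclidean unit ball is
$B^n_2$, the surface measure of $S^{n-1}$ is $\sigma$, and $B_K$ is the
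ball of volume $|K|$ centered at the origin. If $\partial K$ is $C^2$
with positive Gauss curvature, we write $K\in C^2_+$ and denote by
$f_K(u)$ the reciprocal of the curvature at the point with outer normal
$u$. The class $Conc(0,\infty)$ consists of the positive constants and
the concave functions $\phi:(0,\infty)\to(0,\infty)$ with
$\lim_{t\to0}\phi(t)=\lim_{t\to\infty}\phi(t)/t=0$. Such a function is
homogeneous of degree $r$ if $\phi(t)=\phi(1)t^r$. The general mixed
$L_\phi$-affine surface area is
\begin{equation}\label{def}
as(\phi_1,K_1;\cdots;\phi_n,K_n)=\int_{S^{n-1}}\prod_{i=1}^n
F_i^{\frac1n}\,d\sigma,\qquad
F_i=\phi_i\bigg(\frac{1}{f_{K_i}h_{K_i}^{n+1}}\bigg)h_{K_i}f_{K_i}.
\end{equation}
We prove the following statement, which is \cite[Theorem 3.2]{Ye}.

\vskip 1mm\noindent{\bf Theorem \ref{main}} {\em Suppose that
$K_1,\dots,K_n\in C^2_+$ have centroid at the origin and that
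$\phi_1,\dots,\phi_n\in Conc(0,\infty)$.

\noindent (i) One has
$$as(\phi_1,K_1;\cdots;\phi_n,K_n)\leq
as(\phi_1,B_{K_1};\cdots;\phi_n,B_{K_n}).$$
(ii) If each $\phi_i$ is homogeneous of degree $r_i\in[0,1)$, then
$$\left(\frac{as(\phi_1,K_1;\cdots;\phi_n,K_n)}
{as(\phi_1,B^n_2;\cdots;\phi_n,B^n_2)}\right)^n\leq
\prod_{i=1}^n\left(\frac{|K_i|}{|B^n_2|}\right)^{1-2r_i}.$$
Both are equalities when the $K_i$ are dilates of a single ellipsoid.}

\vskip 1mm In \cite{Ye}, H\"older's inequality reduces the theorem to
Ludwig's inequality for one body \cite{Lud}. The latter rests on
Jensen's inequality and on the Blaschke-Santal\'o inequality
\cite{Bl,Sa},
\begin{equation}\label{BS}
|K|\,|K^\circ|\leq|B^n_2|^2\qquad
\mbox{if $K$ has centroid at the origin.}
\end{equation}
All of the difficulty lies in (\ref{BS}). Indeed, taking $K_i=K$ and
$\phi_i(t)=t^r$ in (ii) and letting $r\to1$ gives back (\ref{BS}) for
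$K\in C^2_+$. We therefore prove (\ref{BS}) rather than quote it, and
this is where our simplification lies. Our passage from (\ref{BS}) to
the theorem is the argument of Ludwig and Ye, condensed into one
pointwise estimate.

\vskip 1mm Several proofs of (\ref{BS}) are known; see \cite{KLR} for a
recent account. Meyer and Pajor \cite{MP} use Steiner symmetrization
and the Brunn-Minkowski inequality. Lehec's short proof \cite{Le} of
the functional form \cite{AKM,Ba} is an induction on the dimension. It
cuts a function by a hyperplane, makes a linear change of variables
adapted to the barycenters of the pieces, and applies a form of the
Pr\'ekopa-Leindler inequality. For symmetric bodies there are also
proofs by Fourier analysis \cite{BK}, by heat flow \cite{NT}, and by
optimal transport applied to a maximizer \cite{CKLR}. The closest to
ours is the proof by Courtade, Fathi and Mikulincer \cite{CFM} of
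Fathi's symmetrized Talagrand inequality \cite{Fa}, which implies
(\ref{BS}). They couple two measures by means of a Brownian motion and
its time reversal, using martingale representations, a variational
formula for entropy and the Clark-Ocone theorem.

\vskip 1mm We couple two measures, attached to $K$ and $K^\circ$, by two
explicit maps $T$ and $S$ of one Gaussian vector. The first is lower
triangular and the second is upper triangular. The components $T_i$ and
$S_i$ then have only one variable in common, so each term of
$\langle T,S\rangle$ can be estimated on the real line, and the sum of
these $n$ estimates gives (\ref{BS}). Reversing the coordinates is a
finite-dimensional counterpart of the time reversal in \cite{CFM}; to
our knowledge it has not been used for (\ref{BS}) before. The proof
involves no symmetrization, no inequality of Brunn-Minkowski type, no
stochastic calculus, and no approximation or compactness argument. It
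works in any orthonormal basis, and it is no longer for nonsymmetric
bodies than for symmetric ones.

\vskip 1mm Section 2 contains the estimate on the line and the
construction of the maps. In Section 3 we prove (\ref{BS}) and Theorem
\ref{main}. Section 4, which is not needed for the theorem, treats the
converse of the equality statement and some related inequalities from
\cite{Ye}.

\section{Gaussian covariances and Knothe maps}

Let $\gamma(t)=(2\pi)^{-1/2}e^{-t^2/2}$ and
$\Phi(t)=\int_{-\infty}^t\gamma$. The symbol $\E$ and the word
``integrable'' refer to the standard Gaussian measure, on $\R$ or on
$\R^n$.

\subsection{A covariance inequality on the line}

The first lemma is the one-dimensional case of Fathi's inequality
\cite{Fa}, written in terms of increasing maps; a direct proof of that
case was given by Tsuji \cite{Ts}. We obtain it from Hoeffding's
covariance formula \cite{Ho}, whose derivation we include, and from the
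bound $x\geq1+\log x$, used as in Talagrand's paper \cite{Ta}.

\begin{lemma}\label{line}
Let $a,b\in C^1(\R)$ have positive derivatives, and let $a^2$, $b^2$,
$\log a'$ and $\log b'$ be integrable. Then
$$\E(ab)\geq\E a\,\E b+1+\E\log a'+\E\log b'.$$
If equality holds, then $a'$ is constant.
\end{lemma}

\Proof Writing the increments of $a$ and $b$ as integrals of their
derivatives, we get from Tonelli's theorem
\begin{align*}
\E(ab)-\E a\,\E b
&=\iint_{x<y}\big(a(y)-a(x)\big)\big(b(y)-b(x)\big)
\gamma(x)\gamma(y)\,dx\,dy\\
&=\iint_{\R^2}a'(s)b'(t)\,k(s,t)\,ds\,dt,
\end{align*}
where $k(s,t)>0$ is the Gaussian measure of
$\{(x,y):x<\min(s,t),\ y>\max(s,t)\}$. The kernel $k$ is symmetric.
Since $\int_s^\infty y\gamma(y)\,dy=-\int_{-\infty}^sx\gamma(x)\,dx
=\gamma(s)$,
$$\int_\R k(s,t)\,dt=\iint_{x<s<y}(y-x)\gamma(x)\gamma(y)\,dx\,dy
=\Phi(s)\gamma(s)+(1-\Phi(s))\gamma(s)=\gamma(s).$$
So $k$ is a probability density with both marginals equal to $\gamma$.
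Now integrate
$$a'(s)b'(t)\geq1+\log a'(s)+\log b'(t)$$
against $k$. Equality forces $a'(s)b'(t)=1$ for all $s,t$. \done

\subsection{The Knothe map of a convex body}

For a convex body $K$ with the origin in its interior, put
$$v(K)=\frac{|K|}{|B^n_2|},\qquad
p_K(x)=\frac{e^{-\|x\|_K^2/2}}{(2\pi)^{n/2}\,v(K)}.$$
This is the usual passage from bodies to functions \cite{AKM,Ba}. As
$e^{-\|x\|_K^2/2}=\int_0^\infty{\bf 1}_{rK}(x)\,re^{-r^2/2}\,dr$, the
integrals of $e^{-\|x\|_K^2/2}$ and $xe^{-\|x\|_K^2/2}$ over $\R^n$
equal $|K|$ and $\int_Kx\,dx$, up to factors depending only on $n$.
Comparison with $K=B^n_2$ shows that $p_K$ is a probability density.
Its mean is zero if $K$ has centroid at the origin.

\vskip 1mm The second lemma is the classical construction of Knothe
\cite{Kn} and Rosenblatt \cite{Ro}.

\begin{lemma}\label{knothe}
There is a continuous map $T=(T_1,\dots,T_n):\R^n\to\R^n$ carrying the
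standard Gaussian measure to $p_K(x)\,dx$, such that $T_i(z)$ depends
only on $z_1,\dots,z_i$ and has a continuous positive partial
derivative $\partial_iT_i$. The functions $T_i^2$ and
$\log\partial_iT_i$ are integrable, and
\begin{equation}\label{jacobian}
\frac n2+\sum_{i=1}^n\E\log\partial_iT_i
=\log v(K)+\frac12\,\E\|T\|_K^2.
\end{equation}
\end{lemma}

\Proof Let $p_i(x_1,\dots,x_i)$ be the marginal density of the first
$i$ coordinates under $p_K$, so that $p_0=1$ and $p_n=p_K$. The gauge
is continuous and lies between two positive multiples of the Euclidean
norm $\|\cdot\|$. Hence $p_i$ is continuous and positive, and
$|\log p_i(x)|\leq C(1+\|x\|^2)$. Define $T_1,\dots,T_n$ in turn by
$$\int_{-\infty}^{T_i}
\frac{p_i(T_1,\dots,T_{i-1},t)}{p_{i-1}(T_1,\dots,T_{i-1})}\,dt
=\Phi(z_i).$$
The left side is continuous in $(T_1,\dots,T_i)$ and increases strictly
from $0$ to $1$ in $T_i$, so $T$ is well defined and continuous. Given
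$z_1,\dots,z_{i-1}$, the conditional density of $T_i$ is the integrand
above. Thus $T$ has density $\prod_i(p_i/p_{i-1})=p_K$, and $T_i^2$ is
integrable. The inverse function theorem in the variable $z_i$ gives
$$\partial_iT_i=\gamma(z_i)\,
\frac{p_{i-1}(T_1,\dots,T_{i-1})}{p_i(T_1,\dots,T_i)},$$
so $\log\partial_iT_i$ is integrable too. The product over $i$
telescopes to $v(K)\,e^{(\|T\|_K^2-\|z\|^2)/2}$. Taking logarithms and
using $\E\|z\|^2=n$, we obtain (\ref{jacobian}). \done

\section{Inequalities}

We begin with the Blaschke-Santal\'o inequality. No smoothness is
assumed here.

\begin{proposition}\label{santalo}
If the convex body $K$ has centroid at the origin, then
$v(K)v(K^\circ)\leq1$.
\end{proposition}

\Proof Let $T$ be the map of Lemma \ref{knothe} for $K$; note that
$\E T=0$. Let $S$ be the map of the same lemma for $K^\circ$, {\em with
the coordinates taken in the reverse order}. Thus
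$$T_i=T_i(z_1,\dots,z_i),\qquad S_i=S_i(z_i,\dots,z_n).$$
Let $\E_i$ denote Gaussian integration in $z_i$ alone. Then $\E_iT_i$
depends only on $z_1,\dots,z_{i-1}$, and $\E_iS_i$ only on
$z_{i+1},\dots,z_n$. They are therefore independent, and
$$\E(\E_iT_i\cdot\E_iS_i)=\E T_i\cdot\E S_i=0.$$
By Fubini's theorem, Lemma \ref{line} applies to $T_i$ and $S_i$ as
functions of $z_i$, for almost all values of the other variables.
Integrating over those variables, we find
\begin{equation}\label{coordinate}
\E(T_iS_i)\geq1+\E\log\partial_iT_i+\E\log\partial_iS_i.
\end{equation}
Sum over $i$, and use (\ref{jacobian}) for both $T$ and $S$:
\begin{equation}\label{sum}
\log\big(v(K)v(K^\circ)\big)\leq
\E\Big[\langle T,S\rangle-\tfrac12\|T\|_K^2
-\tfrac12\|S\|_{K^\circ}^2\Big].
\end{equation}
The bracket is nonpositive, because
$\langle x,y\rangle\leq\|x\|_K\|y\|_{K^\circ}$. \done

\Remark Ellipsoids explain the choice of orders. Write $K=AB^n_2$ with
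$A$ lower triangular and with positive diagonal. Then
$K^\circ=(A^t)^{-1}B^n_2$, and $(A^t)^{-1}$ is upper triangular. Hence
$T(z)=Az$ and $S(z)=(A^t)^{-1}z$, and every step above is an equality.

\vskip 1mm Let $\omega=\sigma/(n|B^n_2|)$ be the uniform probability
measure on $S^{n-1}$. For $K\in C^2_+$, the divergence theorem and
polar coordinates give, respectively, the familiar formulas
\begin{equation}\label{volumes}
\int_{S^{n-1}}h_Kf_K\,d\omega=v(K),\qquad
\int_{S^{n-1}}h_K^{-n}\,d\omega=v(K^\circ).
\end{equation}
For the equality statement we also recall the curvature of an ellipsoid
$L=AB^n_2$:
\begin{equation}\label{ellipsoid}
f_Lh_L^{n+1}=\det\nabla^2\big(h_L^2/2\big)=\det(AA^t)=v(L)^2.
\end{equation}

\begin{theorem}\label{main}
Suppose that $K_1,\dots,K_n\in C^2_+$ have centroid at the origin and
that $\phi_1,\dots,\phi_n\in Conc(0,\infty)$.

\noindent (i) One has
$$as(\phi_1,K_1;\cdots;\phi_n,K_n)\leq
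as(\phi_1,B_{K_1};\cdots;\phi_n,B_{K_n}).$$
(ii) If each $\phi_i$ is homogeneous of degree $r_i\in[0,1)$, then
$$\left(\frac{as(\phi_1,K_1;\cdots;\phi_n,K_n)}
{as(\phi_1,B^n_2;\cdots;\phi_n,B^n_2)}\right)^n\leq
\prod_{i=1}^n\left(\frac{|K_i|}{|B^n_2|}\right)^{1-2r_i}.$$
Both are equalities when the $K_i$ are dilates of a single ellipsoid.
\end{theorem}

\Proof (i). Put $v_i=v(K_i)$. When $K_i$ is replaced by $B_{K_i}$, the
function $F_i$ in (\ref{def}) becomes the constant
$c_i=v_i\phi_i(v_i^{-2})$. A supporting line of $\phi_i$ at $v_i^{-2}$
is positive on $(0,\infty)$, so its slope and intercept are
nonnegative. That is, for some $\theta_i\in[0,1]$,
\begin{equation}\label{tangent}
\phi_i(t)\leq\phi_i(v_i^{-2})\big(1-\theta_i+\theta_iv_i^2t\big),
\qquad t>0.
\end{equation}
The arithmetic-geometric mean inequality and (\ref{tangent}) give, at
each point of $S^{n-1}$,
\begin{equation}\label{pointwise}
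\prod_{i=1}^n\Big(\frac{F_i}{c_i}\Big)^{\frac1n}
\leq\frac1n\sum_{i=1}^n\frac{F_i}{c_i}
\leq\frac1n\sum_{i=1}^n\bigg[(1-\theta_i)\frac{h_{K_i}f_{K_i}}{v_i}
+\theta_i\frac{v_i}{h_{K_i}^n}\bigg].
\end{equation}
Integrate against $\omega$. By (\ref{volumes}) and Proposition
\ref{santalo},
\begin{equation}\label{ratio}
\frac{as(\phi_1,K_1;\cdots;\phi_n,K_n)}
{as(\phi_1,B_{K_1};\cdots;\phi_n,B_{K_n})}
\leq\frac1n\sum_{i=1}^n
\big[1-\theta_i+\theta_i\,v(K_i)v(K_i^\circ)\big]\leq1.
\end{equation}
If the $K_i$ are dilates of an ellipsoid $L$, necessarily centered at
the origin, then (\ref{ellipsoid}) gives
$F_i/c_i=h_{K_i}f_{K_i}/v_i=h_Lf_L/v(L)$ for every $i$. This function
has $\omega$-integral $1$, so equality holds.

\vskip 1mm\noindent (ii). Here $c_i=\phi_i(1)v_i^{1-2r_i}$, and hence
$$as^n(\phi_1,B_{K_1};\cdots;\phi_n,B_{K_n})
=as^n(\phi_1,B^n_2;\cdots;\phi_n,B^n_2)\prod_{i=1}^nv_i^{1-2r_i}.$$
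So (ii) and its equality statement are a rewriting of (i). \done

\section{Equality cases and related inequalities}

The same argument identifies the extremal bodies. Part (i) below is
classical (see \cite{MP,Sch}), and the case of a single body and a
single function in part (ii) is in \cite{Lud}.

\begin{proposition}
(i) Equality in Proposition \ref{santalo} holds only for ellipsoids.

\noindent (ii) If all $\phi_i$ are strictly increasing, equality in
Theorem \ref{main} holds only when the $K_i$ are dilates of a single
ellipsoid.
\end{proposition}

\Proof (i). If $v(K)v(K^\circ)=1$, then (\ref{sum}) is an equality, and
so is (\ref{coordinate}) for $i=1$. By Lemma \ref{line}, the function
$T_1=T_1(z_1)$ is affine. Thus the first coordinate is a centered
Gaussian variable under $p_K$. The orthonormal basis was arbitrary, so
the same is true of every linear functional. Hence $p_K$ is a centered
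Gaussian density, and $\|x\|_K^2$ is a quadratic form.

\vskip 1mm\noindent (ii). Now $\theta_i>0$ in (\ref{tangent}). By
(\ref{ratio}) and part (i), each $K_i$ is an ellipsoid, and
(\ref{ellipsoid}) gives $F_i/c_i=v_ih_{K_i}^{-n}$. Equality in the
first step of (\ref{pointwise}) makes these $n$ functions coincide, so
the support functions are proportional. \done

\Remark Some condition on the $\phi_i$ is needed in (ii). If they are
constant, equality holds whenever $K_1=\cdots=K_n$.

\vskip 1mm Proposition \ref{santalo} also makes the Santal\'o-type
inequality \cite[Theorem 3.1]{Ye} self-contained. Recall that the class
$C^2_+$ is closed under polarity \cite[Section 2.5]{Sch}.

\begin{proposition}
Let $K_i\in C^2_+$, and let $\phi_i\in Conc(0,\infty)$ be homogeneous
of degree $r_i\in[0,1)$ for each $i$. Then
$$as(\phi_1,K_1;\cdots;\phi_n,K_n)\,
as(\phi_1,K_1^\circ;\cdots;\phi_n,K_n^\circ)
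\leq n^2\prod_{i=1}^n
\big[\phi_i(1)^2\,|K_i|\,|K_i^\circ|\big]^{\frac1n}.$$
If the $K_i$ have centroid at the origin, the right side is at most
$as^2(\phi_1,B^n_2;\cdots;\phi_n,B^n_2)$. Both bounds are attained by
dilates of an origin-symmetric ellipsoid.
\end{proposition}

\Proof We have
$F_i=\phi_i(1)(h_{K_i}f_{K_i})^{1-r_i}(h_{K_i}^{-n})^{r_i}$.
H\"older's inequality for these $2n$ factors and (\ref{volumes}) give
$$as(\phi_1,K_1;\cdots;\phi_n,K_n)\leq n\prod_{i=1}^n
\big[\phi_i(1)\,|K_i|^{1-r_i}|K_i^\circ|^{r_i}\big]^{\frac1n}.$$
Multiplying by the same estimate for the polar bodies proves the first
bound, and Proposition \ref{santalo} proves the second. For dilates of
an origin-symmetric ellipsoid, and for their polars, the $2n$ functions
are proportional by (\ref{ellipsoid}), and the volume products equal
$|B^n_2|^2$. \done

\Remark For $0\leq i\leq n$, the general $i$-th mixed $L_\phi$-affine
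surface area is $\int F_1^{(n-i)/n}F_2^{i/n}\,d\sigma$. Using the two
weights $\frac{n-i}n$ and $\frac in$ in (\ref{pointwise}) proves its
isoperimetric inequality \cite[Proposition 4.3]{Ye}. The
Alexandrov-Fenchel type inequality \cite[Proposition 3.1]{Ye} does not
depend on (\ref{BS}) and needs no simplification. As shown there, it is
H\"older's inequality for the product
$\prod_{j>n-m}(GF_j^{m/n})^{1/m}$, where
$G=\prod_{l\leq n-m}F_l^{1/n}$.

\end{document}
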